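\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LSS}{\mathcal{S}}
\newcommand{\opT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof for the quadratic NLS on $L^2(\R) + H^1(\T)$]
{A short proof of the global well-posedness of the quadratic NLS on
$L^2(\R) + H^1(\T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A01, 35A02, 35Q55}
\keywords{Nonlinear Schr\"odinger equation, tooth problem, global
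well-posedness, unconditional uniqueness}

\begin{document}

\begin{abstract}
Chaichenets, Hundertmark, Kunstmann and Pattakos proved that the
Schr\"odinger equation on the line with nonlinearity $\pm\abs{u}u$ is
globally well-posed in $L^2(\R) + H^1(\T)$, with an exponential bound on
the localized part. We give a short, self-contained proof. One
contraction argument produces both parts of the solution, and their
norms are then differentiated directly. No regularized equation and no
Bourgain space occurs, and a single elementary inequality takes the
place of the Strichartz theory.
\end{abstract}

\maketitle

\section{Introduction and main results}
This note concerns the Cauchy problem for the quadratic nonlinear
Schr\"odinger equation (NLS)
\begin{equation}
\label{eqn:nls}
\left\{
\begin{aligned}
\iu u_t + \partial_x^2 u \pm \abs{u} u & = 0
\qquad (x, t) \in \R \times \R, \\
u(\cdot, 0) & = u_0,
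\end{aligned}
\right.
\end{equation}
with either sign and with
$u_0 = v_0 + w_0 \in X \coloneqq L^2(\R) + H^1(\T)$. Here
$\T = \R / 2\pi\Z$, and elements of $H^1(\T)$ are extended periodically
to the line. The sum is direct, and $X$ is a Banach space under
$\norm{v + w}_X \coloneqq \norm{v}_2 + \norm{w}_{H^1(\T)}$. The $L^2$
theory of the NLS goes back to Tsutsumi \cite{Tsu87} on the line and to
Bourgain \cite{Bou93} on the torus. The hybrid setting is the
\emph{tooth problem} of \cite{CHKP19}, which models a periodic signal in
an optical fiber that has been altered locally.

Global well-posedness of \eqref{eqn:nls} in $X$ is due to Chaichenets,
Hundertmark, Kunstmann and Pattakos \cite[Theorem 5]{CHKP21}, and we know
of no other proof in the literature. Klaus and Kunstmann \cite{KK21}
later treated defocusing nonlinearities of degree at least three, for
smoother hybrid data. The recent global results for bounded data in
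\cite{Kla26, KWXZ26} rely on the integrability of the cubic equation and
do not cover \eqref{eqn:nls}.

Let us fix the notion of solution. Put
\begin{equation*}
S(t) \coloneqq e^{\iu t \partial_x^2}, \qquad
F(z) \coloneqq \abs{z} z, \qquad
G(w, v) \coloneqq F(v + w) - F(w).
\end{equation*}
A \emph{solution} on an interval $I \ni 0$ is a function
$u = v + w \in C(I, X)$ such that
\begin{equation}
\label{eqn:duhamel}
u(t) = S(t) u_0 \pm \iu \int_0^t S(t - \tau) F(u(\tau)) \D\tau
\eqqcolon (\opT_{u_0} u)(t) \qquad \forall t \in I.
\end{equation}
By Lemma \ref{lem:nonlinear} below, the integrand is continuous with
values in $H^{-1}(\R) + H^1(\T)$. This sum is direct as well, since the
translates of an element of $H^{-1}(\R)$ tend weakly to zero. So
\eqref{eqn:duhamel} is equivalent to the \emph{periodic NLS} for $w$
together with the \emph{modified NLS} for $v$:
\begin{align}
\label{eqn:duhamel_w}
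w(t) & = S(t) w_0 \pm \iu \int_0^t S(t - \tau) F(w(\tau)) \D\tau, \\
\label{eqn:duhamel_v}
v(t) & = S(t) v_0 \pm \iu \int_0^t S(t - \tau) G(w(\tau), v(\tau)) \D\tau.
\end{align}
We prove a local and a global statement. The second one contains
\cite[Theorem 5]{CHKP21}, including the global theory on the torus on
which that theorem rests.

\begin{thm}[Local well-posedness]
\label{thm:local}
For every $R > 0$ there is $T(R) \in (0, 1]$ with the following
properties.
\begin{enumerate}
\item[(a)] If $\norm{u_0}_X \leq R/2$, then \eqref{eqn:nls} has a
solution on $[0, T(R)]$.
\item[(b)] If $T > 0$ and $u, \tilde{u}$ are solutions on $[0, T]$ whose
$X$-norms do not exceed $R$, then
\begin{equation*}
\norm{u - \tilde{u}}_{C([0, T], X)} \leq
2^{\lceil T / T(R) \rceil} \norm{u(0) - \tilde{u}(0)}_X.
\end{equation*}
\end{enumerate}
In particular, solutions are unique in all of $C([0, T], X)$.
\end{thm}

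\begin{thm}[Global well-posedness]
\label{thm:global}
For every $u_0 = v_0 + w_0 \in X$ the problem \eqref{eqn:nls} has exactly
one solution $u = v + w \in C(\R, X)$. For all $t \in \R$ it satisfies
\begin{align}
\label{eqn:w_bound}
\norm{w(t)}_{H^1(\T)} & \leq
\norm{w_0}_{H^1(\T)} + C \norm{w_0}_{L^2(\T)}^2, \\
\label{eqn:v_bound}
\norm{v(t)}_2 & \leq
\norm{v_0}_2 \exp \abs{\int_0^t \norm{w(\tau)}_\infty \D\tau} \leq
\norm{v_0}_2 \exp\left[\norm{w}_{L^\infty_t L^\infty_x} \abs{t}\right],
\end{align}
where $C$ is an absolute constant. For each $T > 0$ the map
$u_0 \mapsto u$ from $X$ to $C([-T, T], X)$ is Lipschitz continuous on
bounded sets.
\end{thm}

Formally, \eqref{eqn:v_bound} follows by differentiating
$\norm{v(t)}_2^2$, as discovered in \cite{CHKP21}. The difficulty is that
for $v \in L^2$ the nonlinearity $G(w, v)$ lies only in $L^1 + L^2$ and
cannot be paired with $v$. In \cite{CHKP21} this is overcome by smoothing
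the nonlinearity, the datum and the background, developing a higher
regularity theory for the smoothed equation, and taking two limits with
the help of Strichartz estimates. The periodic part is obtained there
from a further regularization in Bourgain spaces.

We use instead the inequality
\begin{equation}
\label{eqn:key}
\int_0^T \norm{S(t) f}_\infty \D t \leq
T^{\frac{1}{2}} \norm{f}_{L^1 + L^2} \qquad (0 < T \leq 1),
\end{equation}
which comes down to the local integrability of $\abs{t}^{-1/2}$. It is
applied twice. By duality, it makes $\opT_{u_0}$ a contraction on a ball
of $C([0, T], X)$. Inserted into \eqref{eqn:duhamel_v}, it shows that
\emph{every} solution has $v \in L^1_t L^\infty_x$, and therefore
$G(w, v) \in L^1_t L^2_x$. Thus $S(-t) v(t)$ is absolutely continuous in
$L^2$, and the mass can be differentiated as it stands.

\begin{rem}
Several ingredients are borrowed. From \cite{CHKP21} we take the
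cancellation behind \eqref{eqn:v_bound} and the idea of measuring the
quadratic part of $G$ in $L^1$ and the rest in $L^2$. That the periodic
problem can be solved locally by contraction in $C([0, T], H^1(\T))$ is
shown in \cite[Section 2]{KK21}, where conservation of energy is quoted
and the defocusing sign is treated. Ozawa \cite{Oza06} derived
conservation laws from the integral equation without approximate
solutions; the version in terms of $S(-t)u(t)$ used here appears in
\cite{AHH17} and \cite[Section 4]{KK21}, for solutions in the energy
space. Finally, the $L^2$ half of \eqref{eqn:key} is a weak form of the
$L^4_t L^\infty_x$ Strichartz estimate, a customary tool for placing a
nonlinearity in $L^1_t L^2_x$. We prove it by the usual $TT^*$
computation (cf.\ \cite{KT98}), which for these exponents needs neither
interpolation nor the Hardy--Littlewood--Sobolev inequality. Our
contribution is the observation that \eqref{eqn:key} is all the
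dispersion the theorem requires.
\end{rem}

\begin{rem}
As uniqueness holds without an auxiliary space, the solutions of
\cite{CHKP21} coincide with those of Theorem \ref{thm:global}; see also
Remark \ref{rem:strichartz}. Unconditional uniqueness of $u$ is left open
in \cite[Remark 3]{CHKP21} because of the periodic part, for which it can
also be read off from \cite[Section 2]{KK21}. The local theory of
\cite{CHKP21} for powers other than the quadratic one is a separate
result, which we neither use nor revisit.
\end{rem}

Section \ref{sec:pre} contains three lemmas. Theorems \ref{thm:local} and
\ref{thm:global} are proved in Sections \ref{sec:local} and
\ref{sec:global}, and the Appendix supplies the conservation laws on the
torus.

\section{Prerequisites}
\label{sec:pre}
We write $\norm{\cdot}_p$ for the norm of $L^p(\R)$, $\LSS$ for the
Schwartz space and $(f, g) \coloneqq \Re \int f \bar{g} \D x$, also for
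the pairing of $H^{-1}$ with $H^1$. The symbol $\lesssim$ hides absolute
constants only. Besides Banach's fixed-point theorem, Gronwall's
inequality and the embedding $H^1 \hookrightarrow L^\infty$ on $\R$ and
$\T$, we use two facts about $S(t)$. It is a strongly continuous unitary
group on each $H^s(\R)$ and $H^s(\T)$, and its explicit kernel gives
\begin{equation}
\label{eqn:kernel}
\norm{S(t) f}_\infty \leq (4 \pi \abs{t})^{-\frac{1}{2}} \norm{f}_1.
\end{equation}

Let $Z \coloneqq L^1(\R) + L^2(\R)$ with
$\norm{g}_Z \coloneqq \inf \{\norm{g_1}_1 + \norm{g_2}_2 : g = g_1 + g_2\}$.
Then
\begin{equation}
\label{eqn:holder}
\abs{(g, f)} \leq \norm{g}_Z \left(\norm{f}_\infty + \norm{f}_2\right),
\end{equation}
and so $Z \hookrightarrow H^{-1}(\R)$. For $h \in H^{-1}(\R)$ we have
\begin{equation}
\label{eqn:sup}
\norm{h}_\infty =
\sup \{(h, \varphi) : \varphi \in \LSS, \ \norm{\varphi}_1 \leq 1\}
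\in [0, \infty].
\end{equation}
Hence $\norm{\cdot}_\infty$ is lower semicontinuous on $H^{-1}(\R)$ and
obeys the triangle inequality for $H^{-1}(\R)$-valued integrals.

\begin{lem}[Linear estimate]
\label{lem:linear}
Inequality \eqref{eqn:key} holds for all $f \in Z$.
\end{lem}
\begin{proof}
It suffices to prove it with $\norm{f}_1$ and with $\norm{f}_2$ on the
right-hand side. In the first case, integrate \eqref{eqn:kernel}. For the
second, let $g \colon [0, T] \to \LSS$ be a step function with
$\norm{g(t)}_1 \leq 1$ for all $t$. By \eqref{eqn:kernel},
\begin{align*}
\norm{\int_0^T S(-t) g(t) \D t}_2^2
& = \int_0^T \!\! \int_0^T \big(S(s - t) g(t), g(s)\big) \D t \D s \\
& \leq \int_0^T \!\! \int_0^T \frac{\D t \D s}{\sqrt{4 \pi \abs{s - t}}}
= \frac{4}{3 \sqrt{\pi}} \, T^{\frac{3}{2}} \leq T.
\end{align*}
The Cauchy--Schwarz inequality gives
$\int_0^T (S(t) f, g(t)) \D t \leq T^{1/2} \norm{f}_2$. If $f \in \LSS$,
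then $t \mapsto S(t) f$ is uniformly continuous in $L^\infty$, so by
\eqref{eqn:sup} the supremum of the left-hand side over all such $g$ is
$\int_0^T \norm{S(t) f}_\infty \D t$. Lower semicontinuity and Fatou's
lemma extend the resulting bound from $\LSS$ to $L^2(\R)$.
\end{proof}

\begin{lem}[Nonlinear estimate]
\label{lem:nonlinear}
Let $u = v + w$ and $\tilde{u} = \tilde{v} + \tilde{w}$ have $X$-norm at
most $R$. Then $G(w, v) \in Z$, $F(w) \in H^1(\T)$ and
\begin{equation*}
\norm{G(w, v) - G(\tilde{w}, \tilde{v})}_Z +
\norm{F(w) - F(\tilde{w})}_{H^1(\T)} \lesssim R \norm{u - \tilde{u}}_X.
\end{equation*}
\end{lem}
\begin{proof}
As a map of $\R^2$, $F$ is continuously differentiable, with $F'(0) = 0$
and
$F'(z) h = \frac{3}{2} \abs{z} h + \frac{1}{2} z^2 \abs{z}^{-1} \bar{h}$.
Being homogeneous of degree one and smooth away from the origin, $F'$ is
globally Lipschitz. From $G(w, v) = \int_0^1 F'(w + \theta v) v \D\theta$
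we obtain
\begin{equation}
\label{eqn:pointwise}
\abs{G(w, v) - G(\tilde{w}, \tilde{v})} \lesssim
\underbrace{(\abs{v} + \abs{\tilde{v}}) \abs{v - \tilde{v}}}_{\eqqcolon a}
+ \underbrace{\abs{w} \abs{v - \tilde{v}} +
\abs{\tilde{v}} \abs{w - \tilde{w}}}_{\eqqcolon b}.
\end{equation}
Splitting $\R$ into $\{a \geq b\}$ and $\{a < b\}$, we see that the
$Z$-norm of the left-hand side is
$\lesssim \norm{a}_1 + \norm{b}_2 \lesssim R \norm{u - \tilde{u}}_X$.
Moreover, $\partial_x F(w) = F'(w) w_x$ by the chain rule, so
\begin{align*}
\abs{F(w) - F(\tilde{w})} & \lesssim
(\abs{w} + \abs{\tilde{w}}) \abs{w - \tilde{w}}, \\
\abs{\partial_x F(w) - \partial_x F(\tilde{w})} & \lesssim
\abs{w} \abs{w_x - \tilde{w}_x} + \abs{w - \tilde{w}} \abs{\tilde{w}_x}.
\end{align*}
Take $L^2(\T)$-norms and use $H^1(\T) \hookrightarrow L^\infty$. The two
membership statements follow from the case $\tilde{u} = 0$.
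\end{proof}

\begin{lem}[Norm identity]
\label{lem:identity}
(Cf.\ \cite{Oza06, AHH17}.) Let $H$ be one of the spaces $L^2(\R)$,
$L^2(\T)$, $H^1(\T)$, with real inner product $(\cdot, \cdot)_H$. If
$z_0 \in H$, $g \in L^1([0, T], H)$ and
$z(t) = S(t) z_0 + \int_0^t S(t - \tau) g(\tau) \D\tau$, then
\begin{equation*}
\norm{z(t)}_H^2 = \norm{z_0}_H^2 +
2 \int_0^t (g(\tau), z(\tau))_H \D\tau \qquad \forall t \in [0, T].
\end{equation*}
\end{lem}
\begin{proof}
The function $\psi(t) \coloneqq S(-t) z(t)$ is a primitive of the
integrable $H$-valued function $S(-t) g(t)$. Therefore
$\norm{z}_H^2 = \norm{\psi}_H^2$ is absolutely continuous, with derivative
$2 (S(-t) g(t), \psi(t))_H = 2 (g(t), z(t))_H$ almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}
\label{sec:local}
Let $0 \leq s \leq t \leq T \leq 1$, $g \in C([0, T], Z)$ and
$f \in \LSS$. By \eqref{eqn:holder} and Lemma \ref{lem:linear}, applied to
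$S(s) f$,
\begin{align*}
\abs{\left(\int_s^t S(-\tau) g(\tau) \D\tau, f\right)}
& \leq \norm{g}_{C([0, T], Z)}
\int_s^t \big(\norm{S(\tau) f}_\infty + \norm{f}_2\big) \D\tau \\
& \leq 2 (t - s)^{\frac{1}{2}} \norm{g}_{C([0, T], Z)} \norm{f}_2.
\end{align*}
Consequently $t \mapsto S(t) \int_0^t S(-\tau) g(\tau) \D\tau$ belongs to
$C([0, T], L^2(\R))$ and has norm at most
$2 T^{1/2} \norm{g}_{C([0, T], Z)}$. With $H^1(\T)$ in place of both $Z$
and $L^2(\R)$, the same is true by unitarity. In view of Lemma
\ref{lem:nonlinear}, $\opT_{u_0}$ therefore maps $C([0, T], X)$ into
itself, and on the closed ball $M(R, T)$ of radius $R$ about the origin of
this space
\begin{equation}
\label{eqn:contraction}
\norm{\opT_{u_0} u - \opT_{\tilde{u}_0} \tilde{u}}_{C([0, T], X)} \leq
\norm{u_0 - \tilde{u}_0}_X +
C_0 T^{\frac{1}{2}} R \norm{u - \tilde{u}}_{C([0, T], X)}
\end{equation}
with an absolute constant $C_0$. Put
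$T(R) \coloneqq \min \{1, (2 C_0 R)^{-2}\}$, so that
$C_0 T^{1/2} R \leq \frac{1}{2}$ for $T \leq T(R)$.

If $\norm{u_0}_X \leq R/2$, then \eqref{eqn:contraction} and
$\opT_0 0 = 0$ show that $\opT_{u_0}$ is a contraction of $M(R, T(R))$
into itself. This proves (a). For two solutions as in (b),
\eqref{eqn:contraction} shows that their distance at most doubles on each
time interval of length at most $T(R)$. This proves (b). \qed

\section{Proof of Theorem \ref{thm:global}}
\label{sec:global}
We first bound the localized part of an arbitrary solution.

\begin{prop}[Growth of the mass]
\label{prop:mass}
Every solution $u = v + w$ on $[0, T]$ satisfies \eqref{eqn:v_bound} for
$t \in [0, T]$.
\end{prop}
\begin{proof}
The first inequality in \eqref{eqn:v_bound} can be iterated over
consecutive intervals, so we may assume $T \leq 1$. By Lemma
\ref{lem:nonlinear}, $g \coloneqq G(w, v)$ lies in $C([0, T], Z)$. Take the
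$L^\infty$-norm in \eqref{eqn:duhamel_v} and integrate in time. Tonelli's
theorem and Lemma \ref{lem:linear} yield
\begin{align*}
\int_0^T \norm{v(t)}_\infty \D t
& \leq \int_0^T \norm{S(t) v_0}_\infty \D t +
\int_0^T \!\! \int_\tau^T \norm{S(t - \tau) g(\tau)}_\infty \D t \D\tau \\
& \leq \norm{v_0}_2 + \int_0^T \norm{g(\tau)}_Z \D\tau < \infty.
\end{align*}
Now write
\begin{equation*}
g = \abs{v + w} v + (\abs{v + w} - \abs{w}) w.
\end{equation*}
The first summand is a real multiple of $v$, and the second has modulus at
most $\abs{v} \abs{w}$. Hence, pointwise,
\begin{equation*}
\abs{g} \leq (\abs{v} + 2 \abs{w}) \abs{v}
\qquad \text{and} \qquad
\abs{\Re (\iu g \bar{v})} \leq \abs{w} \abs{v}^2.
\end{equation*}
The first bound gives
$\norm{g(t)}_2 \leq (\norm{v(t)}_\infty + 2 \norm{w(t)}_\infty) \norm{v(t)}_2$,
so the jointly measurable function $g$ belongs to $L^1([0, T], L^2(\R))$.
Thus Lemma \ref{lem:identity} applies to \eqref{eqn:duhamel_v}, and by the
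second bound
\begin{equation*}
\norm{v(t)}_2^2 = \norm{v_0}_2^2 \pm 2 \int_0^t (\iu g, v) \D\tau \leq
\norm{v_0}_2^2 +
2 \int_0^t \norm{w(\tau)}_\infty \norm{v(\tau)}_2^2 \D\tau.
\end{equation*}
Gronwall's inequality finishes the proof.
\end{proof}

Let $u_0 \in X$. Theorem \ref{thm:local} provides a unique solution on a
maximal forward interval $[0, T^*)$. On this interval \eqref{eqn:v_bound}
holds by Proposition \ref{prop:mass}, and \eqref{eqn:w_bound} holds by
Proposition \ref{prop:torus} of the Appendix. Since
$H^1(\T) \hookrightarrow L^\infty$, for each finite $T$ there is an $R$,
depending only on $T$ and on an upper bound for $\norm{u_0}_X$, such that
\begin{equation*}
\norm{u(t)}_X \leq R/2 \qquad \forall t \in [0, T] \cap [0, T^*).
\end{equation*}
If $T^*$ were finite, we could take $T = T^*$ and apply Theorem
\ref{thm:local}(a) at a time $t > T^* - T(R)$ to continue $u$ beyond
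$T^*$. So $T^* = \infty$, and Theorem \ref{thm:local}(b) gives the
Lipschitz dependence on $[0, T]$. Negative times are covered by the
symmetry $u(x, t) \mapsto \overline{u(x, -t)}$ of \eqref{eqn:nls}. \qed

\begin{rem}
\label{rem:strichartz}
The local solution in \cite[Theorem 2]{CHKP21} is stated to lie also in
$L^{12}_t L^3_x$. This norm plays no role above, but it is recovered at
once. We have shown that $G(w, v) \in L^1_{\mathrm{loc}}(\R, L^2(\R))$.
Hence \eqref{eqn:duhamel_v}, Minkowski's inequality and the homogeneous
Strichartz estimate
$\norm{S(\cdot) f}_{L^{12}(\R, L^3(\R))} \lesssim \norm{f}_2$ (see
\cite[Theorem 1.2]{KT98}) give
$v \in L^{12}_{\mathrm{loc}}(\R, L^3(\R))$. Applied to differences, with
the help of \eqref{eqn:pointwise}, the same argument gives locally
Lipschitz dependence on $u_0$ in this norm.
\end{rem}

\appendix
\section{The quadratic NLS on the torus}
Existence and uniqueness of $w$ are part of Theorem \ref{thm:local}, so
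only the a priori bound remains. In this appendix all norms and pairings
are taken over $\T$, and $\norm{w}_{H^1}^2 = \norm{w}_2^2 + \norm{w_x}_2^2$.

\begin{prop}[Conservation laws]
\label{prop:torus}
Let $w \in C([0, T], H^1(\T))$ satisfy \eqref{eqn:duhamel_w}. Then
$\norm{w(t)}_2$ and $\norm{w(t)}_{H^1}^2 \mp \frac{2}{3} \norm{w(t)}_3^3$
are constant, and \eqref{eqn:w_bound} holds on $[0, T]$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:nonlinear}, $F(w) \in C([0, T], H^1)$. As
$(\iu F(w), w) = 0$, Lemma \ref{lem:identity} with $H = L^2(\T)$ shows that
$\norm{w(t)}_2$ is constant. With $H = H^1(\T)$ it gives
\begin{equation}
\label{eqn:kinetic}
\frac{\mathrm{d}}{\mathrm{d}t} \norm{w}_{H^1}^2 =
\pm 2 (\iu \partial_x F(w), w_x).
\end{equation}
Differentiating \eqref{eqn:duhamel_w} shows that
$w \in C^1([0, T], H^{-1})$ with $w_t = \iu w_{xx} \pm \iu F(w)$. Put
$\delta_h \coloneqq w(t + h) - w(t)$. Since $F$ is the gradient of
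$\frac{1}{3} \abs{z}^3$,
\begin{equation*}
\frac{\norm{w(t + h)}_3^3 - \norm{w(t)}_3^3}{3h} =
\left(\frac{\delta_h}{h},
\int_0^1 F(w(t) + \theta \delta_h) \D\theta\right).
\end{equation*}
As $h \to 0$, the first entry tends to $w_t(t)$ in $H^{-1}$, and the second
tends to $F(w(t))$ in $H^1$ by Lemma \ref{lem:nonlinear}. Using
$(\iu F(w), F(w)) = 0$, we find
\begin{equation*}
\frac{1}{3} \frac{\mathrm{d}}{\mathrm{d}t} \norm{w}_3^3 =
(w_t, F(w)) = (\iu w_{xx}, F(w)) = (\iu \partial_x F(w), w_x).
\end{equation*}
Comparison with \eqref{eqn:kinetic} gives the second conservation law.

Finally, let $y(t) \coloneqq \norm{w(t)}_{H^1}$. Then
$\norm{w(t)}_3^3 \leq \norm{w(t)}_2^2 \norm{w(t)}_\infty \lesssim
\norm{w_0}_2^2 \, y(t)$, and so, for either sign,
\begin{equation*}
y(t)^2 - y(0)^2 \leq
\tfrac{2}{3} \left(\norm{w(t)}_3^3 + \norm{w_0}_3^3\right) \leq
C \norm{w_0}_2^2 \, \big(y(t) + y(0)\big).
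\end{equation*}
It follows that $y(t) \leq y(0) + C \norm{w_0}_2^2$, which is
\eqref{eqn:w_bound}.
\end{proof}

\end{document}
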